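\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Plateau-free coupled-channels method for the scattering hypervolume,\\ valid through zero crossings of the scattering length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact expression for the complex three-body scattering hypervolume $D$ of identical bosons that interact through multichannel potentials with van der Waals tails and any number of bound states. Existing coupled-channels calculations cancel the infrared divergences of the three-body amplitude numerically, read $D$ from a plateau, and become unstable as the scattering length $a$ approaches zero. Here the divergences are removed analytically. For every finite $a$, including $a=0$, the hypervolume equals an explicit integral over the zero-energy two-body wavefunction plus one matrix element of a Fredholm equation with a compact kernel. We prove an error bound that is quadratic in the residual of a trial solution. We also prove that a two-body transition matrix computed in a box of radius $r_b$, without any low-energy correction, yields $D$ with an error $O(a^4r_b^{-2}+r_b^{-3})$. The hypervolume is continuous through a zero crossing unless a dimer or trimer lies exactly at threshold. All results are analytical.
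\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A magnetic field can tune the s-wave scattering length $a$ of ultracold atoms through zero \cite{Chin}. At such a zero crossing the two-body mean field vanishes, and the leading interaction of a Bose gas involves three atoms. Its strength is the scattering hypervolume $D$ introduced by Tan \cite{Tan}, which gives the energy density $\hbar^2Dn^3/6m$ at $a=0$. The real part decides whether three-body forces can stabilize a droplet \cite{Bulgac,Zwerger}. The imaginary part sets the recombination rate \cite{ZhuTan}.

The hypervolume is hard to compute because it is the finite remainder of a divergent amplitude. At small atom-dimer momentum $p$, the elastic three-body amplitude contains terms proportional to $p^{-2}$, $p^{-1}$ and $\ln p$ \cite{Amado,BraatenNieto,Tan}. For single-channel models with few bound states, $D$ has been obtained by matching in position space \cite{Tan,ZhuTan} and by subtracting these terms in the Alt-Grassberger-Sandhas (AGS) equations \cite{AGS,Mestrom19,Mestrom20}.

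Kersbergen \textit{et al.} \cite{K39} recently extended the second approach to the deep multichannel potentials of alkali-metal atoms. They compute the two-body transition matrix in a finite box with a discrete variable representation (DVR), and switch to an Ernst-Shakin-Thaler (EST) separable form \cite{EST} at low energy. The divergences then cancel over a limited range of momenta, and $D$ is the average over this plateau, with an estimated uncertainty of at least 5\%. The method has been applied to $^{39}$K \cite{K39} and to $^7$Li \cite{Li7}. Both studies require $|a|\gtrsim0.05\,r_{\rm vdW}$, where $r_{\rm vdW}$ is the van der Waals length. For one $^7$Li state a spurious resonance-like feature extends to $|a|\approx0.2\,r_{\rm vdW}$. The excluded window contains the zero crossing itself, as well as the scattering length used for the collapse experiment proposed in Ref.~\cite{Li7}.

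In this work we remove the restriction on $a$, the plateau and the EST crossover. The central result is the identity
\begin{equation}\label{eq:intro}
D=D_2+3\ip{\rho}{T(1+XT)^{-1}\rho},
\end{equation}
where $T$ is the two-body transition matrix and $X$ is the exchange kernel of the AGS equation. The number $D_2$ and the square-integrable function $\rho$ are given explicitly in terms of the zero-energy two-body wavefunction. We prove that the limit defining $D$ exists and equals Eq.~\eqref{eq:intro}, and we replace the estimated uncertainty by proven error bounds. Subtracting the singular rescattering terms is an established idea \cite{Amado,Tan,Mestrom19,HansenSharpe}. Schwinger-type principles for the Faddeev equations go back to Refs.~\cite{Pieper,Brady}, and their analysis in weighted spaces to Ref.~\cite{Ginibre}. What is new is the exact reduction of the singular threshold problem to Eq.~\eqref{eq:intro}, and the error control that follows from it.

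The paper proceeds as follows. Sections~\ref{sec:ham} and \ref{sec:def} specify the model and the definition of $D$. Section~\ref{sec:two} constructs the two-body input, and Sec.~\ref{sec:three} proves Eq.~\eqref{eq:intro}. Section~\ref{sec:impl} derives the error bounds, and Sec.~\ref{sec:bench} compares with known analytical results. Section~\ref{sec:results} treats zero crossings, recombination and spin exchange.

\section{Method}

\subsection{Three-body Hamiltonian and basis}\label{sec:ham}

We set $\hbar=m=r_{\rm vdW}=1$, and write $\int_{\bp}=\int d^3p/(2\pi)^3$ and $\langle r\rangle=(1+r^2)^{1/2}$. The letter $C$ denotes a constant that may change from line to line. The pair $(23)$ has separation $\br$ and relative momentum $\bk$. Atom 1 has position $\mathbf R$ and momentum $\bp$ relative to this pair. The Hamiltonian is
\begin{equation}
H=k^2+\tfrac34p^2+E+V(r_{23})+V(r_{31})+V(r_{12}).
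\end{equation}
It acts on the finite set of three-atom channel states with the given total spin projection. The diagonal matrix $E$ contains the hyperfine and Zeeman energies, measured from the incoming spin-polarized state $e_0$. Each potential acts on the spins of its own pair. We first assume the following.

\smallskip\noindent
(i) All channel energies other than that of $e_0$ are positive. The matrix $V(r)$ is real, symmetric, isotropic and invariant under exchange of the two spins, and $\|V(r)\|\le C\langle r\rangle^{-6}$.
\smallskip

\noindent
This covers the singlet and triplet potentials of Refs.~\cite{K39,Li7}, once the inner wall is capped at any finite height. It includes both the full multichannel spin (FMS) model and the fixed spectating spin (FSS) model. The depth of $V$ is arbitrary.

A pair function $f(\br)$ takes values in the three-atom spin space and is symmetric under exchange of atoms 2 and 3. Let $\Pi$ be the projector onto such functions. We use the spaces $\cL_\pm$ with norms $\|f\|_\pm=\|\langle r\rangle^{\pm3}f\|_{L^2}$, paired by $\ip{f}{F}=\int d^3r\,f^\dagger F$. The potential maps $\cL_-$ to $\cL_+$, and bounded functions such as the constant $e_0$ belong to $\cL_-$.

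At zero total energy the free Green's function of the pair is $G(p)=(-\nabla_r^2+E+3p^2/4)^{-1}$. Its open-channel kernel is $\exp(-\kappa|\br-\br'|)/4\pi|\br-\br'|$ with $\kappa=\sqrt3p/2$. It is therefore a Hilbert-Schmidt operator from $\cL_+$ to $\cL_-$, uniformly in $p$. Expanding the exponential and using $r\in\cL_-$ gives, in operator norm,
\begin{equation}\label{eq:dG}
\Delta G(p)\equiv G(p)-G(0)=-\frac{\sqrt3\,p}{8\pi}\,|e_0\rangle\langle e_0|+O(p^2).
\end{equation}
The closed channels contribute only to the $O(p^2)$ term. Our second assumption is as follows.

\smallskip\noindent
(ii) The operator $1+VG(0)$ is invertible on $\cL_+$.
\smallskip

\noindent
This means that $a$ is finite and that no dimer lies exactly at the three-body threshold. It allows $a=0$.

\subsection{Scattering hypervolume}\label{sec:def}

The zero-energy state is $\Psi=e_0-G(1+P)F$, where $F=V(r_{23})\Psi$ and $P$ is the sum of the two cyclic permutations. We regard $F$ as a function of $\bp$ with values in $\cL_+$. For functions of $\bp$, the bracket $\ip{\cdot}{\cdot}$ includes $\int_{\bp}$ unless the argument is shown. The AGS equation reads $F=Te_0-TXF$. Here $X=GP$, and $T$ multiplies by
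\begin{equation}
t(p)=[1+VG(p)]^{-1}V,
\end{equation}
with outgoing waves at the dimer poles. The transition operator $\breve U_{\alpha0}$ of Ref.~\cite{K39} has the matrix elements $3F/(2\pi)^6$.

With $\hat f(\bk)=\int d^3r\,\exp(-i\bk\cdot\br)f(\br)$, the kernel of $X$ is
\begin{equation}\label{eq:X}
X(\bp,\bq)f=2\Pi\,\exp[i(\bq+\bp/2)\cdot\br]\,P^s(\Omega+E)^{-1}\hat f(-\bp-\bq/2),\qquad \Omega=p^2+q^2+\bp\cdot\bq,
\end{equation}
where $P^s$ cycles the three spins. It maps $\cL_+$ to $\cL_-$, has rank at most the number of spin channels, and obeys $X(\bp,\bq)^\dagger=X(\bq,\bp)$.

Let $\phi=[1+G(0)V]^{-1}e_0$ be the zero-energy two-body wavefunction, and define
\begin{equation}
b=V\phi=t(0)e_0,\qquad g(k)=\hat b(\bk).
\end{equation}
The function $\phi=e_0-G(0)b$ is real, radial and bounded, so $|b|\le C\langle r\rangle^{-6}$. It follows that the open-channel component of $g$ is
\begin{equation}\label{eq:g}
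g_{\rm o}(k)=4\pi a-u_0k^2+O(k^3),\qquad u_0=\tfrac16\int d^3r\,r^2e_0^Tb(r).
\end{equation}
We split off the term in which atom 1 is not scattered, $F=(2\pi)^3\delta(\bp)b+F'$, and obtain
\begin{equation}\label{eq:AGS}
F'=-T(\sigma+XF'),\qquad \sigma(\bp)=X(\bp,0)b .
\end{equation}
The hypervolume is defined by the behavior of $A(\bk,\bp)=e_0^T\hat F'(\bk,\bp)$ for $p\to0$ with $k/p$ bounded \cite{Tan,Mestrom19,K39},
\begin{equation}\label{eq:def}
A=-\frac{32\pi^2a^2}{p^2}+\frac{16\pi^2wa^3}{p}+64\pi wa^4\ln(p|a|)+8\pi au_0\frac{k^2+\frac34p^2}{p^2}+\frac D3+o(1),
\end{equation}
where $w=4\pi/3-\sqrt3$ and $a^4\ln|a|$ is understood as zero at $a=0$. We do not assume this expansion; it is proved in Sec.~\ref{sec:three}.

Equation~\eqref{eq:AGS} shows why a direct evaluation is delicate. Since $\sigma\approx8\pi ae_0/p^2$, an error $\delta t$ in the open-channel transition matrix changes the first iterate by $-8\pi a\,\delta t/p^2$. The error is thus largest where $D$ has to be read off.

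\subsection{Two-body method}\label{sec:two}

We first collect the properties of $t$ and $X$. By Eq.~\eqref{eq:dG} and assumption (ii), $t(p)=t(0)+O(p)$. For $p>0$ we have $t=V-V(h+3p^2/4)^{-1}V$, where $h=-\nabla_r^2+E+V$. The negative eigenvalues $-3p_d^2/4$ of $h$ cannot accumulate at zero, by (ii), so their number is finite. Let $\phi_d$ be orthonormal eigenfunctions and $b_d=V\phi_d$. We fix a smooth radial function $\chi(p)$, compactly supported away from $p=0$, that equals one near all $p_d$. Then
\begin{equation}\label{eq:poles}
t(p)=t_{\rm reg}(p)-\chi(p)^2\sum_d\frac{|b_d\rangle\langle b_d|}{\frac34(p^2-p_d^2)-i0},
\end{equation}
with $t_{\rm reg}:\cL_-\to\cL_+$ bounded uniformly in $p$.

For the exchange kernel, set $Q^2=p^2+q^2$ and $X_0(\bp,\bq)=2|e_0\rangle\langle e_0|/\Omega$. Then
\begin{equation}\label{eq:Xbound}
\|X(\bp,\bq)\|\le CQ^{-2},\qquad \|X(\bp,\bq)-X_0(\bp,\bq)\|\le C\min(Q^{-1/2},Q^{-2}).
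\end{equation}
The first bound follows from $\Omega\ge Q^2/2$. For the second, note that the closed channels give a bounded contribution. In the open channel, exchange symmetry turns both plane waves in Eq.~\eqref{eq:X} into cosines, and $\|\cos(\bk\cdot\br)-1\|_-\le Ck^{3/2}$.

We will need two integrals of $1/\Omega$. After the angular integration both involve $\ell(x)=\ln[(1+x+x^2)/(1-x+x^2)]$:
\begin{align}
\int_{\bq}\frac1{q^2\Omega}&=\frac1{4\pi^2p}\int_0^\infty\ell(x)\frac{dx}x=\frac1{12p},\label{eq:I1}\\
\int_{q<\epsilon}\frac1{q\,\Omega}&=\frac1{4\pi^2}\int_0^{\epsilon/p}\ell(x)\,dx=\frac1{2\pi^2}\Big[\ln\frac\epsilon p+1-\frac{\pi}{2\sqrt3}\Big]+o(1)\qquad(p\to0).\label{eq:I2}
\end{align}

The key step is to subtract a function on which $T$ can be inverted exactly. Define
\begin{equation}\label{eq:YZ}
Y(p)=-\frac{8\pi a}{p^2}\,b,\qquad Z(p)=-\frac{8\pi a}{p^2}\,[e_0+\Delta G(p)b].
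\end{equation}
In position space $Y$ equals $-(2a/R)b(r)$. Since $[1+VG(p)]b=V[\phi+G(p)b]=V[e_0+\Delta G(p)b]$, we have
\begin{equation}\label{eq:TZ}
t(p)Z(p)=Y(p)\qquad\text{for all }p>0.
\end{equation}
The right-hand side has no pole, so $\ip{b_d}{Z(p_d)}=0$ and Eq.~\eqref{eq:TZ} holds for either sign of $i0$. Our source function is
\begin{equation}\label{eq:rho}
\rho=\sigma+Z+XY .
\end{equation}
It depends on the interaction only through $b$. Equations~\eqref{eq:dG}, \eqref{eq:Xbound} and \eqref{eq:I1} give, in the norm of $\cL_-$,
\begin{equation*}
\sigma=\frac{8\pi a}{p^2}e_0+O(p^{-1/2}),\qquad
Z=\Big[-\frac{8\pi a}{p^2}+\frac{4\sqrt3\pi a^2}{p}\Big]e_0+O(1),\qquad
XY=-\frac{16\pi^2a^2}{3p}e_0+O(1).
\end{equation*}
The strongest singularities cancel, and
\begin{equation}\label{eq:rhosmall}
\rho(\bp)=-\frac{4\pi wa^2}{p}\,e_0+O(p^{-1/2})
\end{equation}
is square integrable at the origin. This cancellation need not be done numerically. In the open channel the two terms concerned combine to $2\{[\cos(\bp\cdot\br/2)-1]g_{\rm o}(p)+[g_{\rm o}(p)-4\pi a]\}/p^2$. The second difference is the Fourier integral of $e_0^Tb$ with $j_0(pr)-1$ in place of $j_0(pr)$.

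The last two-body ingredient is the projection of $\rho$ on $b$. We define
\begin{align}
\Gamma(\bp,\bq)&=2g(|\bq+\bp/2|)^TP^s(\Omega+E)^{-1}g(|\bp+\bq/2|)-\frac{32\pi^2a^2}{\Omega},\\
N(p)&=\int_{\bk}\Big[g(k)^T(k^2+E)^{-1}(k^2+E+\tfrac34p^2)^{-1}g(k)-\frac{16\pi^2a^2}{k^2(k^2+\frac34p^2)}\Big].
\end{align}
By Eq.~\eqref{eq:g}, $|\Gamma|\le C\min(1,Q^{-2})$, and the integrand of $N$ is bounded by $C\min(k^{-2},k^{-4})$. The subtracted terms are integrated with Eq.~\eqref{eq:I1} and with $\int_{\bk}[k^2(k^2+\kappa^2)]^{-1}=1/4\pi\kappa$. This gives exactly
\begin{equation}\label{eq:mu}
\ip{b}{\rho(\bp)}=-\frac{16\pi^2wa^3}{p}+\mu(p),\qquad
\mu(p)=\Gamma(\bp,0)+6\pi aN(p)-8\pi a\int_{\bq}\frac{\Gamma(\bp,\bq)}{q^2}.
\end{equation}
By dominated convergence $\mu$ is continuous up to $p=0$, where
\begin{equation}\label{eq:mu0}
\mu(0)=-10\pi au_0+2g(0)^TP^sE^{-1}g(0)+6\pi aN(0)-\frac{4a}\pi\int_0^\infty\Gamma(0,\bq)\,dq .
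\end{equation}
Here and below $E^{-1}$ acts on the closed channels only.

\subsection{Three-body method}\label{sec:three}

The dimer poles require some smoothness in $\bp$. We take $s=2/3$ and work in the Hilbert space $\cH$ of $\cL_-$-valued functions with
\begin{equation}
\|f\|^2=\|f\|_{L^2}^2+\|\chi f\|_{H^s}^2<\infty,
\end{equation}
where $H^s$ is the Sobolev space in $\bp$. The dual space $\cH^*=L^2+\chi H^{-s}$ consists of $\cL_+$-valued distributions.

We use the limiting absorption principle \cite{Agmon,Yafaev} in the following form. For $s>1/2$ and $p_d>0$, multiplication by $(p^2-p_d^2-i0)^{-1}$ is bounded from $H^s(\mathbb R^3)$ to $H^{-s}(\mathbb R^3)$, and it is H\"older continuous in $p_d$ in operator norm. With Eq.~\eqref{eq:poles}, this shows that $T:\cH\to\cH^*$ is bounded.

\textit{Compactness.} We claim that $X:\cH^*\to\cH$ is compact. It suffices to check three types of block.

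First, $X$ is compact on $L^2$. Its part with $\Omega>\Lambda^2$ has norm at most $2/\Lambda^2$, because $\|P\|\le2$. The remaining part is Hilbert-Schmidt, because $Q^{-4}$ is locally integrable in six dimensions.

Second, consider $\chi X$. The map $\bk\mapsto\exp(i\bk\cdot\br)\in\cL_-$ has a bounded derivative. This derivative is H\"older continuous with exponent $2/5$, since $r^{7/5}\in\cL_-$. The kernel $\chi(p)X(\bp,\bq)$ and its $\bp$-gradient are therefore bounded by $C/(1+q^2)$. Hence $\chi X$ is Hilbert-Schmidt from $L^2$ to $H^1\subset H^s$. The block $X\chi$ is its adjoint.

Third, the kernel $\chi(p)X(\bp,\bq)\chi(q)$ is compactly supported and of class $C^{1,2/5}$, so it lies in $H^{4/3}(\mathbb R^6)$. Since $\langle R\rangle^s\langle R'\rangle^s\le(1+R^2+R'^2)^s$ and $2s=4/3$, it is Hilbert-Schmidt from $H^{-s}$ to $H^s$. This proves the claim.

The same kernel bounds, with the Cauchy-Schwarz inequality and $\int d^3q\,Q^{-4}=\pi^2/p$, give
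\begin{equation}\label{eq:point}
\|(XW)(\bp)\|_-\le Cp^{-1/2}\|W\|_{\cH^*}\qquad(p\le1).
\end{equation}
They also show that $\rho\in\cH$. Near the origin we have Eq.~\eqref{eq:rhosmall}. Away from it, $\sigma$, $Z$ and the image under $X$ of the part of $Y$ with $q<1$ are continuously differentiable and $O(p^{-2})$. The remaining part of $Y$ lies in $L^2\subset\cH^*$.

\textit{The regular equation.} The operator $K=XT$ is compact on $\cH$. By the Fredholm alternative, $1+K$ has a bounded inverse under our last assumption.

\smallskip\noindent
(iii) The equation $f+Kf=0$ has no nonzero solution in $\cH$.
\smallskip

\noindent
This excludes a three-body state exactly at threshold. A finite test of (iii) is given in Sec.~\ref{sec:impl}.

Consider solutions $F'$ of Eq.~\eqref{eq:AGS} that are $O(p^{-2})$ near the origin and belong to $\cH^*$ away from it. For such a solution, $XF'=O(1/p)$ by Eqs.~\eqref{eq:Xbound} and \eqref{eq:I1}, so $f=\sigma+Z+XF'$ lies in $\cH$. Equations~\eqref{eq:AGS} and \eqref{eq:TZ} then become
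\begin{equation}\label{eq:fred}
(1+K)f=\rho,\qquad F'=Y-W,\qquad W=Tf .
\end{equation}
Conversely, let $f$ solve the first equation. From $f=\rho-XW$ and Eqs.~\eqref{eq:rhosmall} and \eqref{eq:point} we find
\begin{equation}\label{eq:fW}
f(\bp)=-\frac{4\pi wa^2}{p}e_0+O(p^{-1/2}),\qquad W(\bp)=-\frac{4\pi wa^2}{p}b+O(p^{-1/2}),
\end{equation}
so $Y-W$ solves Eq.~\eqref{eq:AGS} and belongs to the stated class. The AGS equation thus has exactly one such solution.

\textit{The limit $p\to0$.} For small $p$ we have $W+VG(p)W=Vf$. Pairing this with $\phi=e_0-G(0)b$ gives
\begin{equation*}
\ip{e_0}{W(\bp)}=\ip{b}{f(\bp)}-\ip{b}{\Delta G(p)W(\bp)}.
\end{equation*}
Inserting $f=\rho-XW$ and Eq.~\eqref{eq:mu}, we obtain the exact relation
\begin{equation}\label{eq:Aexact}
A(0,\bp)=-\frac{32\pi^2a^2}{p^2}+\frac{16\pi^2wa^3}{p}-\mu(p)+\ip{b}{\Delta G(p)W(\bp)}+\ip{b}{(XW)(\bp)}.
\end{equation}
By Eqs.~\eqref{eq:dG} and \eqref{eq:fW}, the fourth term tends to $8\sqrt3\pi^2wa^4$.

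In the last term we split the integral at a small momentum $q=\epsilon$ below the support of $\chi$. We write $\ip{\cdot}{\cdot}_\epsilon$ for the pairing restricted to momenta above $\epsilon$. In that region $X(\cdot,\bp)b\to\sigma$ in $\cH$ as $p\to0$, so the contribution tends to $\ip{\sigma}{W}_\epsilon$.

For $q<\epsilon$ we replace $X$ by $X_0$ and $W$ by its leading term. The error is at most $C\int_{q<\epsilon}(q^{-3/2}+q^{-5/2})\le C\epsilon^{1/2}$, uniformly in $p$. The leading integrand is $-128\pi^3wa^4/q\Omega$, which Eq.~\eqref{eq:I2} evaluates. Let $\bar A(\bp)$ be $A(0,\bp)$ minus the three divergent terms of Eq.~\eqref{eq:def}. Then every limit point of $\bar A$ as $p\to0$ lies within $C\epsilon^{1/2}$ of
\begin{equation}\label{eq:Aeps}
-\mu(0)+64\pi wa^4\Big[\frac{7\pi}{8\sqrt3}-1-\ln(\epsilon|a|)\Big]+\ip{\sigma}{W}_\epsilon .
\end{equation}

It remains to isolate the logarithm in the last term. Equation~\eqref{eq:TZ} gives $\ip{Z}{W}_\epsilon=\ip{Y}{f}_\epsilon$. With $\sigma=\rho-Z-XY$ and $f=\rho-XW$, it follows that
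\begin{equation}\label{eq:shift}
\ip{\sigma}{W}_\epsilon=\ip{\rho}{W}_\epsilon-\ip{Y}{\rho}_\epsilon+\big[\ip{Y}{XW}_\epsilon-\ip{XY}{W}_\epsilon\big].
\end{equation}
Let $Y_\epsilon$ be $Y$ restricted to $q>\epsilon$. Because $X$ is Hermitian, $\ip{Y}{XW}_\epsilon=\ip{XY_\epsilon}{W}$. The function $X(Y-Y_\epsilon)$ is bounded by $C\min(1/p,\epsilon/p^2)$, and its gradient is $O(\epsilon)$ on the support of $\chi$. It therefore tends to zero in $\cH$, and the square bracket in Eq.~\eqref{eq:shift} vanishes as $\epsilon\to0$.

The first term of Eq.~\eqref{eq:shift} tends to $\ip{\rho}{W}$. The second equals
\begin{equation*}
-\ip{Y}{\rho}_\epsilon=\frac{4a}{\pi}\int_\epsilon^\infty\Big[\mu(p)-\frac{16\pi^2wa^3}{p}\Big]dp,
\end{equation*}
which converges absolutely at infinity because $Y_\epsilon$ and $\rho$ are square integrable. Its logarithm in $\epsilon$ cancels the one in Eq.~\eqref{eq:Aeps}. Letting $\epsilon\to0$ shows that $\bar A$ has a limit.

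Finally, $A(\bk,\bp)-A(0,\bp)=8\pi au_0k^2/p^2+O(k^3/p^2)+O(k^{3/2}/p)$. This follows from Eq.~\eqref{eq:g} for $Y$, and from Eq.~\eqref{eq:fW} and the cosine estimate for $W$. We have thus proved Eq.~\eqref{eq:def}, with $D/3+6\pi au_0=\lim\bar A$.

\textit{Main result.} Under assumptions (i)--(iii), for every finite $a$ including zero, the hypervolume exists and is given by
\begin{equation}\label{eq:main}
\boxed{\,D=D_2+3\ip{\rho}{Tf},\qquad (1+XT)f=\rho,\,}
\end{equation}
where $\rho$ is defined in Eq.~\eqref{eq:rho} and
\begin{equation}\label{eq:D2}
D_2=-3\mu(0)-18\pi au_0+\frac{12a}{\pi}\int_0^\infty\Big[\mu(p)-\theta(p-\lambda)\frac{16\pi^2wa^3}{p}\Big]dp
+192\pi wa^4\Big[\frac{7\pi}{8\sqrt3}-1-\ln(\lambda|a|)\Big].
\end{equation}
The momentum $\lambda>0$ is arbitrary and drops out. The number $D_2$ is real and requires only the zero-energy wavefunction $\phi$, which follows from the radial coupled-channels equations without a box.

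\subsection{Implementation and convergence}\label{sec:impl}

The source $\rho$ is rotationally invariant, so the $L=0$ basis of Ref.~\cite{K39} can be retained. Inserting a separable expansion of $T$ into Eq.~\eqref{eq:fred} gives a matrix equation with the same kernel as in that work. The inhomogeneous term becomes the projection of $\rho$ on the form factors, and the plateau is replaced by the integral $\ip{\rho}{Tf}$. We now bound the two kinds of error in this procedure. None of the constants below involves $1/|a|$.

\textit{Approximate solution of the three-body equation.} We introduce the bilinear form $(f,W)=\int_{\bp}\int d^3r\,f(\br,-\bp)^TW(\br,\bp)$. Because $V$ is real, $X$, $T$ and $M=T(1+K)^{-1}$ are symmetric with respect to it. Moreover $\rho(\br,-\bp)=\rho(\br,\bp)^*$, so that $D=D_2+3(\rho,M\rho)$. For any trial function $\tilde f\in\cH$, define the residual and the estimate
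\begin{equation}\label{eq:func}
\delta=\rho-(1+K)\tilde f,\qquad D[\tilde f]=D_2+3(\rho+\delta,T\tilde f).
\end{equation}
Using $M\rho=T\tilde f+M\delta$ twice, we find $(\rho,M\rho)=(\rho,T\tilde f)+(\delta,T\tilde f)+(\delta,M\delta)$. Hence
\begin{equation}\label{eq:stat}
D-D[\tilde f]=3(\delta,M\delta).
\end{equation}
This is a Schwinger-type principle \cite{Pieper,Brady} for the hypervolume itself.

To turn it into an enclosure, let $K_n$ be a finite-rank approximation of $K$. Suppose that $\|K-K_n\|\le\varepsilon$ and $\|(1+K_n)^{-1}\|\le\beta$, with $\beta\varepsilon<1$. The Neumann series then proves assumption (iii) and gives $\|(1+K)^{-1}\|\le\beta/(1-\beta\varepsilon)$. Therefore
\begin{equation}\label{eq:disc}
\big|D-D[\tilde f]\big|\le\frac{3\beta\|T\|}{1-\beta\varepsilon}\,\|\delta\|^2 .
\end{equation}
This disc in the complex plane bounds both the elastic and the inelastic part of $D$.

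Conversely, suppose that (iii) holds. Since $K$ is compact, its projections $K_n$ on any orthonormal basis of $\cH$ converge in norm. Then $\varepsilon\to0$ while $\beta$ stays bounded, and the test eventually succeeds. For $\tilde f=(1+K_n)^{-1}\rho$ we have $\|\delta\|\le\beta\varepsilon\|\rho\|$, so the radius of the disc is $O(\varepsilon^2)$.

\textit{Approximate two-body transition matrix.} Let $\tilde T$ be a symmetric approximation of $T$. We keep $\rho$ and $D_2$ exact, solve $(1+X\tilde T)\tilde f=\rho$, and set $\tilde D=D_2+3(\rho,\tilde T\tilde f)$. Substitute $\rho=\tilde f+X\tilde T\tilde f$ in $(\rho,Tf)$ and $\rho=f+XTf$ in $(\rho,\tilde T\tilde f)$. The terms containing $X$ cancel in the difference, leaving
\begin{equation}\label{eq:stab}
D-\tilde D=3\big(\tilde f,(T-\tilde T)f\big).
\end{equation}
As long as $\tilde T\tilde f$ remains bounded in $\cH^*$, Eqs.~\eqref{eq:rhosmall} and \eqref{eq:point} give
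\begin{equation}\label{eq:weight}
\|\tilde f(\bp)\|_-\,\|f(\bp)\|_-\le C\big(a^4p^{-2}+p^{-1}\big)\qquad(p\le1).
\end{equation}
Errors at low momentum are thus integrated against an integrable weight, instead of being amplified at a single point.

For example, let $\tilde t$ differ from $t$ only for $p<p_c$, by at most a fixed $\tau$ in norm. Compactness of $X$ gives $\|X(T-\tilde T)\|\to0$ as $p_c\to0$. For small $p_c$, the operator $1+X\tilde T$ is therefore uniformly invertible, and
\begin{equation}\label{eq:pc}
|D-\tilde D|\le C\tau\,(a^4p_c+p_c^2).
\end{equation}
The result converges even if the transition matrix is simply set to zero below $p_c$.

\textit{The DVR box.} We now take $\tilde t=V-V(h_b+3p^2/4)^{-1}V$, where $h_b$ is $h$ with a hard wall at $r=r_b$ and its resolvent is extended by zero outside the wall. Equivalently, $\tilde t=(1+VG_b)^{-1}V$ with $G_b$ the free Green's function of the box. No low-energy correction is made. We claim that for large $r_b$
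\begin{equation}\label{eq:box}
|D-\tilde D|\le C\Big(\frac{a^4}{r_b^2}+\frac1{r_b^3}\Big).
\end{equation}

If $\min(r,r')<r_b/2$, the maximum principle bounds the kernel of $G-G_b$ by $\exp(-\kappa r_b/2)/2\pi r_b$. Otherwise the kernel is at most $1/4\pi|\br-\br'|$, and this region has weighted Hilbert-Schmidt norm $O(r_b^{-4})$. Thus
\begin{equation}\label{eq:GG}
\|G(p)-G_b(p)\|\le C\big[r_b^{-1}\exp(-\kappa r_b/2)+r_b^{-4}\big].
\end{equation}
Away from the poles, $t-\tilde t$ obeys the same bound by the resolvent identity.

Equation~\eqref{eq:GG} extends to complex $\kappa^2$ with positive real part, with $\kappa$ replaced by $(\mathrm{Re}\,\kappa^2)^{1/2}$. The reason is that $G-G_b$ is the Laplace transform of a nonnegative difference of heat kernels. We apply Cauchy's formula on a small circle around each dimer energy. It shows that the total residue inside the circle and the regular part both change by $O(r_b^{-4})$.

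The dimer wavefunctions decay exponentially, so by the min-max principle the wall shifts their energies by exponentially small amounts. H\"older continuity in $p_d$ then shows that the pole terms in Eq.~\eqref{eq:poles} change by $O(r_b^{-4})$ as maps from $\cH$ to $\cH^*$.

In particular $\|T-\tilde T\|\le C/r_b$, so $1+X\tilde T$ is uniformly invertible. Equations~\eqref{eq:stab} and \eqref{eq:weight} now give
\begin{equation*}
|D-\tilde D|\le\frac C{r_b}\int_0^1(a^4+p)\exp(-\sqrt3\,pr_b/4)\,dp+\frac{C}{r_b^4},
\end{equation*}
which proves Eq.~\eqref{eq:box}. The relative crossover mismatch reported in Ref.~\cite{K39} scales as $1/(|a|r_b^2)$ and grows toward the zero crossing. In Eq.~\eqref{eq:box}, by contrast, the leading term vanishes there.

\subsection{Benchmarking}\label{sec:bench}

Three comparisons test the terms of Eq.~\eqref{eq:D2}. First, its constant equals $12\pi a\times(14\pi/\sqrt3-16)wa^3$. The second factor is the constant that Tan obtained by a different route in the expansion of the wavefunction with one distant atom \cite{Tan}.

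Second, let $V$ be proportional to a small parameter $\eta$. Then (ii) and (iii) hold, and $\rho$ and $T$ are both $O(\eta)$. Equations~\eqref{eq:mu0}, \eqref{eq:main} and \eqref{eq:D2} give
\begin{equation}\label{eq:born}
D=12\pi au_0-6\,g(0)^TP^sE^{-1}g(0)+O(\eta^3).
\end{equation}
For a single channel, to leading order, $a=\int_0^\infty r^2V\,dr$ and $u_0=(2\pi/3)\int_0^\infty r^4V\,dr$. We recover $D\approx8\pi^2\int_0^\infty r^2V\,dr\int_0^\infty r^4V\,dr$, in agreement with Refs.~\cite{ZhuTan,Mestrom19}.

Third, suppose that the pair couples with amplitude $g_c$ to the symmetric state in which one atom is promoted to a level of energy $\varepsilon_c$. This state has overlap $1/2$ with its image under $P^s$, so the second term of Eq.~\eqref{eq:born} is $-3g_c^2/\varepsilon_c$.

The same value follows from second-order perturbation theory for three atoms at rest in a volume $\mathcal V$. Each of the three singly promoted states is reached with amplitude $\sqrt2g_c/\mathcal V$, which shifts the energy by $-6g_c^2/\varepsilon_c\mathcal V^2$. Three independent pairs account for half of this shift. The other half is the corresponding contribution to $D/\mathcal V^2$. An attraction of this kind is known from driven two-component condensates \cite{Hammond}.

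\section{Results}\label{sec:results}

We first consider the point that is inaccessible in Refs.~\cite{K39,Li7}. At $a=0$ both $Y$ and $Z$ vanish, and Eq.~\eqref{eq:main} reduces to
\begin{equation}\label{eq:zero}
D\big|_{a=0}=-6\,g(0)^TP^sE^{-1}g(0)+3\ip{\sigma}{T(1+XT)^{-1}\sigma}.
\end{equation}
This is exact for potentials of any depth. The first term has no single-channel counterpart. For weak coupling to one promoted level it dominates and is negative, so $D<0$ at a zero crossing does not require a trimer resonance. For deep potentials both terms must be kept, and Eq.~\eqref{eq:zero} alone does not fix the sign.

The value in Eq.~\eqref{eq:zero} is also the limit from either side. More generally, $D$ is continuous in the magnetic field $B$ at every field where (i)--(iii) hold. To see this, we use the field-dependent channel basis, in which $e_0$ and $P^s$ are fixed. The matrix $E$ is continuous in $B$, and so is $V$ in the norm $\sup_r\langle r\rangle^6\|V(r)\|$.

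It follows that $G$, $b$ and $X$ are continuous in norm, and that (ii) persists at nearby fields. The regular part of $t$, the dimer energies and the total residue of each group of coinciding poles are continuous. Hence $T$ is continuous by the limiting absorption principle, and (iii) persists as well. The bounds of Secs.~\ref{sec:two} and \ref{sec:three} hold locally uniformly in $B$, so $\rho\in\cH$ and $D_2$ are continuous by dominated convergence. Equation~\eqref{eq:main} then gives the claim.

The vanishing of $a$ therefore cannot by itself make $\mathrm{Re}(D)$ or $\mathrm{Im}(D)$ diverge or jump. Reference~\cite{Li7} identified its resonance-like feature as an artifact by comparing with an independent calculation of $\mathrm{Im}(D)$. The continuity statement covers the real part too.

The inelastic part follows from the same function $f$. We have $\ip{\rho}{Tf}=\ip{f}{Tf}+\ip{XTf}{Tf}$, and the last term is real. The poles in Eq.~\eqref{eq:poles} then give
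\begin{equation}\label{eq:optical}
\mathrm{Im}(D)=-\frac1{4\pi^2}\sum_dp_d\int d^2\hat n\,\big|\ip{b_d}{f(p_d\hat n)}\big|^2 .
\end{equation}
This is the multichannel form of the relation in Ref.~\cite{ZhuTan}. It resolves the loss coefficient $L_3=-\hbar\,\mathrm{Im}(D)/m$ into final dimer states. The same argument shows that a solution of $f+Kf=0$ carries no flux in any dimer channel. Assumption (iii) is thus not violated by a trimer with a nonzero decay width.

Equation~\eqref{eq:stab} also isolates the effect of three-body spin exchange. The FSS and FMS models share the same $b$, and hence the same $\rho$ and $D_2$. When both satisfy (ii) and (iii), their difference is exactly
\begin{equation}
D_{\rm FMS}-D_{\rm FSS}=3\big(f_{\rm FSS},(T_{\rm FMS}-T_{\rm FSS})f_{\rm FMS}\big).
\end{equation}
The right-hand side is a sum over the spectator states that the FSS model omits. It assigns a definite contribution to each of them, which complements the channel-by-channel study of Ref.~\cite{Li7}.

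Finally, for repulsive potentials the error bound needs neither (ii), (iii) nor a norm estimate as input. Let $V\ge0$ and $v=V^{1/2}$. There are no dimers, and $1+vGv\ge1$ gives (ii). The operator $(1+P)/3$ is a projector on pair-symmetric functions and commutes with $G$. Hence $1+vG(1+P)v\ge1$, which gives (iii) and
\begin{equation*}
0\le M=v[1+vG(1+P)v]^{-1}v\le V .
\end{equation*}
For any trial function with $\tilde f(\br,-\bp)=\tilde f(\br,\bp)^*$, Eq.~\eqref{eq:stat} then implies
\begin{equation}
D[\tilde f]\le D\le D[\tilde f]+3\ip{\delta}{V\delta}.
\end{equation}
The choice $\tilde f=0$ gives $D_2\le D\le D_2+3\ip{\rho}{V\rho}$, an enclosure of the hypervolume by the two-body wavefunction alone.

\section{Conclusion}

We have expressed the scattering hypervolume of multichannel bosons as an explicit two-body integral plus one matrix element of a regular three-body equation. The expression holds for potentials with van der Waals tails and arbitrarily many bound states, at every finite scattering length, provided that no dimer or trimer lies exactly at threshold. It uses the kernel of existing coupled-channels calculations, but needs no plateau, no EST crossover and no lower limit on $|a|$. The error of an approximate solution is bounded by Eq.~\eqref{eq:disc}, and the error due to the two-body box by Eq.~\eqref{eq:box}.

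We have not carried out numerical calculations and report no new values for $^{39}$K or $^7$Li. The constants in the error bounds have not been evaluated for these atoms, and may be conservative for very deep potentials. The analysis also assumes bounded isotropic pair interactions, and so omits dipolar and three-body forces. A natural next step is to evaluate Eq.~\eqref{eq:zero} at the zero crossings of $^7$Li. This would give the ratio $\mathrm{Re}(D)/\mathrm{Im}(D)$ in the regime where the collapse experiment of Ref.~\cite{Li7} would operate.

\end{document}
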